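\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ainf}{\mathbb{A}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fal}{\operatorname{Fal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\art}{\operatorname{art}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\mean}{\operatorname*{mean}}

\begin{document}

\title[Non-maximal orders and the Colmez conjecture]{Non-maximal orders of CM fields and the Colmez conjecture}
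\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a CM field with maximal totally real subfield $F$. We compute how the Faltings height of an abelian variety with complex multiplication by $\OO_F+f\OO_E$ depends on $f$, for an arbitrary CM type. The answer is a closed formula in the Euler factors and conductors of the Artin $L$-functions of the Colmez conjecture. It holds when each $p\mid f$ has ramification indices less than $p$ in $F$, and this bound is sharp for every $p$. We deduce that the height formulas of Yang and Yin for unitary CM types extend to these orders. We also show that the Colmez conjecture is equivalent to a limit formula in which no $L$-function appears. For unitary fields, and in particular for those of dihedral type, it says that the heights in any one signature $(n-r,r)$, $2\le r\le n-2$, become equal as the conductor becomes divisible.
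\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a CM field of degree $2n$, let $F$ be its maximal totally real subfield, and let $\Phi$ be a CM type. Colmez \cite{Colmez} conjectured a formula for the Faltings height of an abelian variety of type $\Phi$ on which the \emph{maximal} order $\OO_E$ acts. The formula is known for abelian fields \cite{Colmez,Obus} and on average over $\Phi$ \cite{AGHMP,YZ}. For unitary fields $E=Fk$, with $k$ imaginary quadratic, Yang and Yin \cite[Theorem 1.1]{YY} proved it in signature $(n-1,1)$ and on average in each signature. Parenti \cite{Parenti} then reduced the unitary case to signature $(n-2,2)$, and Zhao \cite{Zhao} reduced the general case to pairs of embeddings.

For elliptic curves, the dependence of the height on the order was found by Nakkajima and Taguchi \cite{NT}; see also Kaneko \cite{Kaneko}. In higher dimension, Mocz \cite{Mocz} studied heights in a CM isogeny class by integral $p$-adic Hodge theory, and obtained formulas of Colmez type in special cases. In this paper we treat the orders
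$$
\OO_f=\OO_F+f\OO_E,\qquad f=1,2,3,\dots,
$$
for all CM fields and all CM types. We now describe the results; the notation is explained more fully in Section \ref{sect:review}.

Let $A_{f,\Phi}=\C^\Phi/\Phi(\mathfrak a)$, where $\mathfrak a$ is an invertible $\OO_f$-ideal, and put
$$
h_f(\Phi)=\frac1{2n}h_{\Fal}(A_{f,\Phi}).
$$
We will see that this does not depend on $\mathfrak a$. Let $A_\Phi^0$ be Colmez's class function. For an Artin character $\chi$ with conductor $\prod_pp^{\art_p(\chi)}$, put
$$
Z_p(\chi)=\frac{L_p'(1,\chi)}{L_p(1,\chi)}+\frac12\art_p(\chi)\log p,\qquad
Z(s,\chi)=\frac{L'(s,\chi)}{L(s,\chi)}+\frac12\sum_p\art_p(\chi)\log p,
$$
and extend both linearly to class functions. The Colmez conjecture for $\Phi$ is the equality
\begin{equation}\label{eq:Colmez}
h_1(\Phi)=-Z(0,A_\Phi^0).
\end{equation}
Let $d_{E/F}$ be the norm of the relative discriminant of $E/F$, and set
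$$
\kappa_p=\Big(\frac1{2(p-1)}-\frac{v_p(d_{E/F})}{8n}\Big)\log p.
$$
Let $e(p)$ be the largest ramification index of $p$ in $F$. We call $f$ \emph{admissible} if $e(p)<p$ for every prime $p\mid f$. This allows all primes unramified in $F$, including $2$, and all primes $p>n$. There is no condition on the ramification of $E/F$.

\begin{theorem}\label{theo:main}
Let $\Phi$ be any CM type of any CM field $E$.

(1) \quad If $f$ is admissible, then
\begin{equation}\label{eq:main}
h_f(\Phi)=h_1(\Phi)+\frac14\log f-\sum_{p^a\|f}(1-p^{-a})\big(Z_p(A_\Phi^0)+\kappa_p\big).
\end{equation}

(2) \quad For arbitrary $f$, formula \eqref{eq:main} holds after adding to its right side a term $\epsilon_p(a)\log p$ for each $p^a\|f$ with $e(p)\ge p$. Here $\epsilon_p(a)\in\Q$ depends only on $E,\Phi,p,a$, and $p^a\epsilon_p(a)$ is constant for $a\ge v_p(d_F)$.

(3) \quad For every prime $p$, there is a CM type of a unitary field with $e(p)=p$ for which \eqref{eq:main} is false at $f=p$.
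\end{theorem}

So the Colmez conjecture has a precise form for $\OO_f$. Put
$$
Z^{(f)}(\chi)=Z(0,\chi)+\sum_{p^a\|f}(1-p^{-a})Z_p(\chi),\qquad
c_f=\frac14\log f-\sum_{p^a\|f}(1-p^{-a})\kappa_p.
$$
For each admissible $f$, conjecture \eqref{eq:Colmez} is equivalent to
\begin{equation}\label{eq:Colmezf}
h_f(\Phi)=c_f-Z^{(f)}(A_\Phi^0).
\end{equation}

Now let $E=Fk$ with $k\subset\C$ imaginary quadratic and $n\ge2$. For a set $S$ of $r$ embeddings of $F$, let $\Phi_S$ be the CM type whose member above an embedding $i$ is non-trivial on $k$ exactly when $i\in S$. It has signature $(n-r,r)$. Write $\chi_k$ and $\chi_{E/F}$ for the quadratic characters of $k/\Q$ and $E/F$, and $\zeta_k$ for the character $1+\chi_k$.

\begin{theorem}\label{theo:unitary}
Let $f$ be admissible and $0\le r\le n$. Then
$$
\binom nr^{-1}\sum_{|S|=r}h_f(\Phi_S)
=c_f-\frac14Z^{(f)}(\zeta_k)+\frac{r(n-r)}{n(n-1)}\Big(Z^{(f)}(\chi_k)-\frac1nZ^{(f)}(\chi_{E/F})\Big).
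$$
Each single height $h_f(\Phi_S)$ is given by the right side if $r\in\{0,1,n-1,n\}$, and also, for all $r$, if $\Gal(\bar\Q/\Q)$ is doubly transitive on the embeddings of $F$.
\end{theorem}

The case $f=1$ is \cite[Theorem 1.1]{YY}; for the doubly transitive case with $f=1$, see \cite{Parenti}.

Formula \eqref{eq:main} shows that a highly divisible conductor removes the local terms of the $L$-function from the height. This gives a form of the Colmez conjecture with no $L$-function in it.

\begin{theorem}\label{theo:limit}
For every CM type $\Phi$ of every CM field,
$$
\lim_{m\to\infty}\Big(h_{m!}(\Phi)-\frac14\log (m-1)!\Big)
=\frac{\log d_{E/F}}{8n}-\frac12\log(2\pi)+\big(h_1(\Phi)+Z(0,A_\Phi^0)\big).
$$
Thus \eqref{eq:Colmez} holds if and only if the limit is $\frac1{8n}\log d_{E/F}-\frac12\log(2\pi)$.
\end{theorem}

We use this to extend the equivalences in \cite[Theorem 1.2]{YY} and \cite[Theorem 1.3]{Parenti}.

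\begin{theorem}\label{theo:equiv}
Let $E=Fk$. Fix an admissible $f$ and an integer $2\le r\le n-2$. The following are equivalent.
\begin{enumerate}
\item Conjecture \eqref{eq:Colmez} holds for all CM types of $E$.
\item Formula \eqref{eq:Colmezf} holds for all CM types of $E$ and all admissible conductors.
\item Formula \eqref{eq:Colmezf} holds for the given $f$ and all $\Phi_S$ with $|S|=r$.
\item For all $S,S'$ of order $r$, one has $h_{m!}(\Phi_S)-h_{m!}(\Phi_{S'})\to0$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

For $f=1$, the equivalence of (1) and (3) confirms the expectation stated after \cite[Theorem 5.1]{YY}, without its dihedral and coprimality hypotheses.

We should be clear about what is not done here. We prove no new case of \eqref{eq:Colmez} for the maximal order. We also do not obtain a closed formula for every lattice in $E$, although Theorem \ref{theo:lattice} covers many lattices besides the $\OO_f$-ideals.

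The local idea comes from the theory of the canonical subgroup, where dividing by a complement of that subgroup divides the valuation of the Hasse invariant by $p$ \cite{Fargues11,GK,Scholze}. Our abelian varieties may be superspecial and $p$ may ramify in $F$, so we need a version with no bound on the Hasse invariant. We prove one under a hypothesis on the position of the Hodge--Tate filtration alone.

Section \ref{sect:review} fixes notation and recalls the results that we use. In Section \ref{sect:local} we prove the local theorem, for arbitrary $p$-divisible groups. In Section \ref{sect:CM} we compute its invariant for a CM type. The theorems above are proved in Section \ref{sect:proofs}, which ends with the dihedral case.

\section{Heights and class functions}\label{sect:review}

Fix $\bar\Q\subset\C$, and let $\rho$ be complex conjugation. As in \cite{Colmez,YY}, $h_{\Fal}$ is the stable Faltings height for the metric $\|\alpha\|^2=|\int\alpha\wedge\bar\alpha|$. For a locally constant function $\psi$ on $\Gal(\bar\Q/\Q)$, let $\psi^0$ be its average under conjugation. A character of an open subgroup is identified with the character it induces. For embeddings $\tau,\sigma$ of a number field, let $b_{\tau\sigma}$ be the characteristic function of $\{g:\,g\tau=\sigma\}$. Put
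$$
A_\Phi(g)=\frac1{2n}|\Phi\cap g\Phi|=\frac1{2n}\sum_{\tau,\sigma\in\Phi}b_{\tau\sigma}(g).
$$
Then $A_\Phi(1)=\frac12$, $A_\Phi(g^{-1})=A_\Phi(g)$ and $A_\Phi(g)+A_\Phi(\rho g)=\frac12$. The complementary type $\bar\Phi$ has the same function.

By \cite[Theorem 0.3]{Colmez}, the number $h_1(\Phi)$ does not depend on the $\OO_E$-ideal defining it, and it equals $-h(A_\Phi^0)$ for a linear form $h$. This form is defined on the class functions $\psi$ that factor through a Galois CM field and have $\psi(g)+\psi(\rho g)$ constant. Hence the \emph{defect}
\begin{equation}\label{eq:defect}
\delta(\Phi)=h_1(\Phi)+Z(0,A_\Phi^0)
\end{equation}
is a linear function of $A^0_\Phi$. In these terms, \cite[Theorem 1.1]{YY} says that for $E=Fk$,
\begin{equation}\label{eq:YY}
\delta(\Phi_S)=0\ \text{ if }|S|\in\{0,1,n-1,n\},\qquad \sum_{|S|=r}\delta(\Phi_S)=0\ \text{ for every }r.
\end{equation}

Let $p$ be a prime, $C=\C_p$, $\OO=\OO_C$, and let $v$ be the valuation with $v(p)=1$. We write $\mean_\iota$ for the Haar average over the embeddings $\iota:\bar\Q\to C$. Let $\Gamma_j(\iota)$ be the set of elements of the decomposition group of $\iota$ that act as $x\mapsto x^{p^j}$ on the residue field. Put
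$$
D_\iota(\psi)=\sum_{j\ge1}p^{-j}\mean_{g\in\Gamma_j(\iota)}\psi(g).
$$
Let $\art_\iota(\psi)$ be the exponent of the local Artin conductor, extended linearly, of the class function obtained by restricting $\psi$ to the decomposition group and averaging under conjugation in that group. By the definition of the Euler factor,
\begin{equation}\label{eq:Zp}
Z_p(\psi^0)=\mean_\iota\Big(\frac12\art_\iota(\psi)-D_\iota(\psi)\Big)\log p.
\end{equation}

Through $\iota$, an embedding $\tau$ of $E$ gives a homomorphism $\tilde\tau:\OO_E\to\bar\F_p$. For $\sigma\ne\tau$ with $\tilde\sigma=\tilde\tau$, put $v(\tau,\sigma)=v(\tau\pi-\sigma\pi)$, where $\pi$ is a uniformizer at the prime $\ker\tilde\tau$. Put $v(\tau,\sigma)=0$ if $\tilde\sigma\ne\tilde\tau$. With $\mathfrak d_E$ the different, one has \cite[Lemme I.2.4, Proposition I.2.6]{Colmez}
\begin{equation}\label{eq:art}
\art_\iota(b_{\tau\tau})=v(\tau\mathfrak d_E),\qquad \art_\iota(b_{\tau\sigma})=-v(\tau,\sigma)\quad(\sigma\ne\tau).
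\end{equation}

A finitely presented torsion $\OO$-module has the form $\bigoplus\OO/x_i$, and its length is $\len=\sum v(x_i)$. We use the same notion over the tilt $\OO^\flat$. The degree of a finite flat commutative group scheme $H$ of order $p^t$ over $\OO$ is $\deg H=\len\omega_H$. One has $\deg H+\deg H^\vee=t$, and $\deg H\le\deg H'$ if some homomorphism $H\to H'$ is an isomorphism on generic fibers \cite[Section 3]{Fargues10}.

Finally, let $A/\bar\Q$ have good reduction everywhere and let $H\subset A$ be a finite subgroup. Let $H_\iota$ be the closure of its $p$-part in the abelian scheme over $\OO$ determined by $\iota$. Faltings' isogeny formula \cite[Lemma 5]{Faltings} reads
\begin{equation}\label{eq:isogeny}
h_{\Fal}(A/H)=h_{\Fal}(A)+\frac12\log|H|-\sum_p\Big(\mean_\iota\deg H_\iota\Big)\log p.
\end{equation}

\section{Quotients of $p$-divisible groups}\label{sect:local}

\subsection{Dieudonn\'e modules}
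Let $\Ainf=W(\OO^\flat)$, with its Frobenius automorphism $\varphi$ and the map $\theta:\Ainf\to\OO$. Choose $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\OO^\flat$ and put
$$
\mu=[\varepsilon^{1/p}]-1,\qquad \xi=\frac{\varphi(\mu)}{\mu}=\frac{(1+\mu)^p-1}{\mu}.
$$
Then $\xi$ generates $\ker\theta$, one has $\theta(\mu)=\zeta_p-1$, and
\begin{equation}\label{eq:xi}
\xi=pu+\mu^{p-1}\qquad\text{with }u\in\Ainf^\times.
\end{equation}

Let $G$ be a $p$-divisible group over $\OO$ with Tate module $T$, and let $T^\vee=\Hom(T,\Z_p)$. We use its contravariant Dieudonn\'e module $M=M(G)$ over $\Ainf$; see \cite[Section 4]{ALB}, or \cite[Theorem 14.4.1]{SW20} for the covariant form. It is free of rank equal to the height of $G$, and there is a functorial $\varphi$-equivariant inclusion $M\subset T^\vee\otimes\Ainf$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu(T^\vee\otimes\Ainf)\subset M$.
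\item[(b)] $\xi M\subset\varphi M\subset M$, and there are functorial isomorphisms $M/\varphi M\cong\omega_G$ and $\varphi M/\xi M\cong\Lie G^\vee$.
\end{enumerate}
Our normalization is such that $M=\Ainf$ for $\Q_p/\Z_p$ and $M=\mu\Ainf$ for $\mathbb G_m[p^\infty]$. The inclusion comes from the homomorphisms $\Q_p/\Z_p\to G$, and (a) from the homomorphisms $G\to\mathbb G_m[p^\infty]$.

By (a), the map $M/\xi M\to T^\vee\otimes\OO$ is injective. Let $Q\cong\Lie G^\vee$ be the image of $\varphi M$, and let $W$ be its saturation in $T^\vee\otimes\OO$. Then $W\otimes C$ is the Hodge--Tate filtration, and the pair $(T,W)$ determines $G$ \cite[Theorem B]{SW13}.

Let $d=\dim G^\vee$, and let $L\subset T$ be a direct summand of rank $d$. Write $\res$ for the restriction map $T^\vee\to L^\vee$ and its extensions of scalars. We call $L$ \emph{transverse} if $\res$ is injective on $W$. In that case put
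\begin{equation}\label{eq:Delta}
I(G,L)=\frac{L^\vee\otimes\OO}{\res W},\qquad
\Delta(G,L)=\len\frac{L^\vee\otimes\OO}{\res Q}=\len I(G,L)+\len (W/Q).
\end{equation}

\subsection{The degree of a transverse subgroup}
Let $L$ be transverse. Let $H_a\subset G[p^a]$ be the closure of $p^{-a}L/L$, and let $G_a=G/H_a$. The Tate module of $G_a$ is $T_a=T+p^{-a}L$, and $L_a=p^{-a}L$ is a transverse direct summand of it. Write $\Delta_a=\Delta(G_a,L_a)$ and $\Delta=\Delta_0$.

\begin{theorem}\label{theo:local}
(1) \quad If $(\zeta_p-1)^{p-2}$ kills $I(G,L)$, then $\deg H_a=(1-p^{-a})\Delta$ for all $a\ge0$.

(2) \quad If $c\ge0$ is an integer and $p^c$ kills $I(G,L)$, then $\deg H_a=\Delta-p^{c-a}\Delta_c$ for all $a\ge c$.
\end{theorem}

The hypothesis in (1) concerns the exponent of $I(G,L)$ and not its length, and it puts no condition on $W/Q$. For the proof, let
$$
Y=L^\vee\otimes\Ainf,\qquad N=\res M\subset Y,
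$$
so that $\Delta=\len Y/(\varphi N+\xi Y)$. For a submodule $N'\subset Y$ and $x\in\Ainf$, write $(N':x)=\{y\in Y:\,xy\in N'\}$.

\begin{lemma}\label{lem:step}
One has $\deg H_a=\Delta-\Delta_a$. Moreover, $\Delta_a=\len Y/(\varphi N_a+\xi Y)$ with $N_a=(N:p^a)$.
\end{lemma}

\begin{proof}
By functoriality we have a commutative square of injective maps between free $\OO$-modules of rank $d$,
$$
\begin{array}{ccc}
\Lie G_a^\vee&\longrightarrow&L_a^\vee\otimes\OO\\
\downarrow&&\downarrow\\
\Lie G^\vee&\longrightarrow&L^\vee\otimes\OO.
\end{array}
$$
The left map is the differential of an isogeny with kernel $H_a^\vee$, so its cokernel has length $ad-\deg H_a$. The cokernel of the right map has length $ad$, because $L_a^\vee=p^aL^\vee$. Thus $\Delta_a+ad=\Delta+ad-\deg H_a$.

Next, $T_a^\vee=\{x\in T^\vee:\,\res x\in p^aL^\vee\}$. We claim that
$$
M(G_a)=M\cap(T_a^\vee\otimes\Ainf).
$$
The inclusion $\subset$ is functoriality. Let $x$ belong to the right side. Then $p^ax\in M(G_a)$, since multiplication by $p^a$ factors through $G\to G_a$. Also $\mu x\in M(G_a)$ by (a). The sequence $p^a,\mu$ is regular on the free module $M(G_a)$, so $x\in M(G_a)$. This proves the claim. Hence $\res M(G_a)=N\cap p^aY=p^aN_a$ inside $L_a^\vee\otimes\Ainf=p^aY$, which gives the second assertion.
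\end{proof}

\begin{lemma}\label{lem:colon}
One has $(\varphi N:\xi)=N$. If $(\zeta_p-1)^{p-2}$ kills $I(G,L)$, then $\mu^{p-1}Y\subset\varphi N$.
\end{lemma}

\begin{proof}
Property (b) gives $\xi N\subset\varphi N$. Conversely, suppose that $\xi y=\res x$ with $x\in\varphi M$. The class of $x$ in $Q$ is killed by $\res$, so it is zero by transversality. Thus $x\in\xi M$ and $y\in N$.

Let $\widetilde W\subset T^\vee\otimes\Ainf$ be the inverse image of $W$, and let $x\in\widetilde W$. Then $\mu x\in M$ by (a). Its class in $M/\xi M$ lies in $W$, so a non-zero multiple of that class lies in $Q$. Since $M/\varphi M\cong\omega_G$ is free over $\OO$, we get $\mu x\in\varphi M$. Hence $\mu\res\widetilde W\subset\varphi N$. Now $\res\widetilde W$ contains $\xi Y$, and $Y/\res\widetilde W=I(G,L)$. So the hypothesis says that $\mu^{p-2}Y\subset\res\widetilde W$, and the lemma follows.
\end{proof}

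\begin{proof}[Proof of Theorem \ref{theo:local}]
(1) By Lemma \ref{lem:colon} and \eqref{eq:xi}, the elements $\xi$ and $pu$ act in the same way on $Y/\varphi N$. Therefore $(\varphi N:p)=(\varphi N:\xi)=N$. Applying $\varphi^{-1}$ repeatedly gives
$$
N_a=(N:p^a)=\varphi^{-a}N.
$$
The module $\varphi N_a=\varphi^{1-a}N$ contains $\varphi N$, so
$$
Y/(\varphi N_a+\xi Y)=Y/(\varphi^{1-a}N+pY).
$$
This is a module over $\Ainf/(p,\xi)=\OO/p=\OO^\flat/p^\flat$, so its lengths over $\OO$ and over $\OO^\flat$ agree. The map $\varphi^a$ takes it semilinearly and bijectively to $Y/(\varphi N+pY)$, and $\varphi^a$ multiplies valuations on $\OO^\flat$ by $p^a$. Hence $\Delta_a=p^{-a}\Delta$, and Lemma \ref{lem:step} gives (1).

(2) The module $W$ for $G_c$ is $W\cap(T_c^\vee\otimes\OO)$. Its restriction is $\res W\cap p^c(L^\vee\otimes\OO)$, which is all of $L_c^\vee\otimes\OO$ by hypothesis. So $I(G_c,L_c)=0$. The proof of (1), applied to $(G_c,L_c)$, gives $\Delta_a=p^{c-a}\Delta_c$ for $a\ge c$. We conclude again by Lemma \ref{lem:step}.
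\end{proof}

\section{Local terms associated to CM types}\label{sect:CM}

Let $A/\bar\Q$ have complex multiplication by $(\OO_E,\Phi)$. It has good reduction everywhere. Fix $\iota:\bar\Q\to C$ and let $G$ be the resulting $p$-divisible group over $\OO$. Both $T$ and $T^\vee$ are free of rank one over $\OO_E\otimes\Z_p$. The field $E$ acts on $\omega_G\otimes C$ through $\Phi$, and on $W\otimes C$ through $\bar\Phi$. For a set $\Psi$ of embeddings of $E$, let $R_\Psi$ be the image of $\OO_E\otimes\OO$ in $C^\Psi$. We compute the two terms of \eqref{eq:Delta} in turn.

\subsection{The Euler factor}
The next proposition is a form of Colmez's computation of the valuations of $p$-adic periods \cite[Chapter I]{Colmez}. We include a proof in the present language.

\begin{proposition}\label{prop:Euler}
One has
$$
\len(W/Q)=\sum_{\tau\in\bar\Phi}\sum_{\sigma\in\Phi}D_\iota(b_{\tau\sigma})=\frac n{p-1}-2nD_\iota(A_\Phi).
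$$
\end{proposition}

\begin{proof}
Let $X=\OO_E\otimes\Ainf$, and identify $T^\vee\otimes\Ainf$ with $X$ by choosing a generator of $T^\vee$. The ring $X$ is a product of rings of ramified Witt vectors, one for each homomorphism $\OO_E\to\bar\F_p$. An embedding $\tau$ extends $\theta$ to $\theta_\tau:X\to\OO$. Its kernel has a generator $\xi_\tau$ equal to $\pi-[t_\tau]$ in the factor $\tilde\tau$ and to $1$ in the other factors \cite[Chapter 2]{FF}. Here $\pi$ is a uniformizer at $\ker\tilde\tau$, and $t_\tau\in\OO^\flat$ satisfies $\theta([t_\tau])=\tau\pi$.

The automorphism $\varphi^{-j}$ takes the factor $\tilde\sigma$ to the factor $\tilde\sigma^{1/p^j}$. Let $e$ be the ramification index of $\ker\tilde\tau$ over $p$. For $j\ge1$, it follows that $\theta_\tau(\varphi^{-j}\xi_\sigma)$ has valuation $1/(ep^j)$ if $\tilde\sigma=\tilde\tau^{p^j}$, and is a unit otherwise. Inertia is transitive on the $e$ embeddings with a given reduction, so
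\begin{equation}\label{eq:val}
v\big(\theta_\tau(\varphi^{-j}\xi_\sigma)\big)=p^{-j}\mean_{g\in\Gamma_j(\iota)}b_{\tau\sigma}(g).
\end{equation}

The module $M\otimes_\Ainf W(\bar\F_p)$ is torsion free over $\OO_E\otimes W(\bar\F_p)$, which is a product of discrete valuation rings. Frobenius shows that its rank is the same on all factors above a given prime $\mathfrak P$ of $E$. This rank is one, since $A[\mathfrak P^\infty]$ has height $[E_{\mathfrak P}:\Q_p]$. By Nakayama's lemma $M=\Theta X$ for some $\Theta\in X$, and $\Theta$ divides $\mu$ by (a).

The cyclic $X$-module $M/\varphi M\cong\omega_G$ is free over $\OO$ with generic fiber $C^\Phi$, so it is isomorphic to $R_\Phi$. Its annihilator is $\bigcap_{\sigma\in\Phi}\ker\theta_\sigma$. This ideal is generated by $\eta=\prod_{\sigma\in\Phi}\xi_\sigma$, because $\theta_\sigma(\xi_{\sigma'})\ne0$ for $\sigma\neq\sigma'$. Hence $\varphi(\Theta)$ is a unit times $\eta\Theta$, and for every $J\ge1$,
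$$
\Theta=(\text{unit})\cdot\varphi^{-J}(\Theta)\prod_{j=1}^J\varphi^{-j}(\eta).
$$
Since $\varphi^{-J}\Theta$ divides $\varphi^{-J}\mu$, we have $v(\theta_\tau\varphi^{-J}\Theta)\le v(\zeta_{p^{J+1}}-1)$, which tends to $0$. So \eqref{eq:val} gives $v(\theta_\tau\Theta)=\sum_{\sigma\in\Phi}D_\iota(b_{\tau\sigma})$.

The ideal $\eta(\OO_E\otimes\OO)$ is the kernel of the map to $R_\Phi$, so it is saturated. It therefore equals $W$, and $Q=\Theta W$. The determinant of $\Theta$ on $W$ is $\prod_{\tau\in\bar\Phi}\theta_\tau\Theta$, which proves the first equality. The second follows from
$$
|\{\tau\in\bar\Phi:\,g\tau\in\Phi\}|=n-|\Phi\cap g\Phi|.\qedhere
$$
\end{proof}

\subsection{The Artin conductor}
Let $L\subset\OO_E$ be a direct summand of rank $n$ as an abelian group. Identify $T$ with $\OO_E\otimes\Z_p$, and put $L_p=L\otimes\Z_p$. Then $W=\Hom_\OO(R_{\bar\Phi},\OO)$, and $\res|_W$ is dual to the map $L\otimes\OO\to R_{\bar\Phi}$. So $L_p$ is transverse exactly when $L$ spans $C^{\bar\Phi}$ over $C$. In that case, since a matrix and its transpose have the same elementary divisors,
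\begin{equation}\label{eq:I}
I(G,L_p)\cong R_{\bar\Phi}/(L\otimes\OO).
\end{equation}
Denote this module by $I_\iota(L)$.

\begin{proposition}\label{prop:conductor}
The subgroup $L=\OO_F$ is transverse, and the following hold.
\begin{enumerate}
\item $I_\iota(\OO_F)$ is killed by every element of valuation at least $\max_i v(i\,\mathfrak d_F)$, where $i$ runs over the embeddings of $F$. In particular it is killed by $p^{v_p(d_F)}$, and by $(\zeta_p-1)^{p-2}$ if $e(p)<p$.
\item $\displaystyle\mean_\iota\len I_\iota(\OO_F)=n\art_p(A_\Phi^0)-\tfrac14v_p(d_{E/F})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restriction identifies $\bar\Phi$ with the set of embeddings of $F$. So we have inclusions of lattices
$$
\OO_F\otimes\OO\subset R_{\bar\Phi}\subset\OO^{\bar\Phi}.
$$
The ring $\OO_F\otimes\OO$ is a product of rings $\OO[x]/(P)$, with $P$ an Eisenstein polynomial over an unramified extension of $\Q_p$. For a root $\alpha$ of $P$, the element $P(x)/(x-\alpha)$ is $P'(\alpha)$ times the idempotent of $\alpha$, and $P'(\alpha)$ generates the local different. This proves the first assertion of (1). If $e(p)<p$, the ramification is tame, and
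$$
v(i\,\mathfrak d_F)\le1-\frac1{e(p)}\le\frac{p-2}{p-1}=v\big((\zeta_p-1)^{p-2}\big).
$$

The ring $R_{\bar\Phi}$ is likewise a product of monogenic rings, so Vandermonde's formula gives
\begin{equation}\label{eq:vandermonde}
\len I_\iota(\OO_F)=\frac12v_p(d_F)-\frac12\sum_{\substack{\tau,\sigma\in\bar\Phi\\ \tau\ne\sigma}}v(\tau,\sigma).
\end{equation}
By \eqref{eq:art}, the last sum is $\sum_{\tau\in\bar\Phi}v(\tau\mathfrak d_E)-2n\art_\iota(A_\Phi)$. Its mean over $\iota$ is therefore $\frac12v_p(d_E)-2n\art_p(A_\Phi^0)$. Now (2) follows from $|d_E|=d_F^2\,d_{E/F}$.
\end{proof}

Combining the two propositions with \eqref{eq:Delta} and \eqref{eq:Zp}, we obtain the following.

\begin{corollary}\label{cor:Delta}
For $L=\OO_F$ and every prime $p$,
$$
\frac{\log p}{2n}\,\mean_\iota\Delta(G,L_p)=Z_p(A_\Phi^0)+\kappa_p.
$$
\end{corollary}

\section{Proof of the main results}\label{sect:proofs}

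\subsection{General CM fields}
We begin with a wider class of lattices. Let $L\subset\OO_E$ be a direct summand of rank $n$ that spans $\C^\Phi$ over $\C$. By complex conjugation it also spans $\C^{\bar\Phi}$, so it is transverse at every $\iota$. The modules $I_\iota(L)$ vanish for all but finitely many $p$.

Let $\Lambda\subset E$ be a lattice such that $\Lambda\otimes\Z_p$ is homothetic to $(L+f\OO_E)\otimes\Z_p$ under $(E\otimes\Q_p)^\times$ for every $p$. Put $A_\Lambda=\C^\Phi/\Phi(\Lambda)$.

\begin{theorem}\label{theo:lattice}
The height of $A_\Lambda$ depends only on $\Phi$, $L$ and $f$. Suppose that $(\zeta_p-1)^{p-2}$ kills $I_\iota(L)$ for all $p\mid f$ and all $\iota:\bar\Q\to\C_p$. Then
\begin{align*}
\frac{h_{\Fal}(A_\Lambda)}{2n}&=h_1(\Phi)+\frac14\log f\\
&\quad-\sum_{p^a\|f}(1-p^{-a})\Big(\frac{L_p'}{L_p}(1,A_\Phi^0)+\frac{\log p}{2(p-1)}+\frac{\log p}{2n}\mean_\iota\len I_\iota(L)\Big).
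\end{align*}
\end{theorem}

\begin{proof}
Write $\Lambda=s(\OO_E+f^{-1}L)$ for a finite id\`ele $s$, and let $A=\C^\Phi/\Phi(s\OO_E)$. Then $A_\Lambda=A/H$ with $H\cong f^{-1}L/L$ of order $f^n$. For $p^a\|f$, use $s$ to identify the Tate module of $A$ with $\OO_E\otimes\Z_p$. For every $\iota$, the group scheme $H_\iota$ is then the group $H_a$ attached to $(G,L_p)$ in Section \ref{sect:local}. By \eqref{eq:isogeny},
\begin{equation}\label{eq:global}
\frac{h_{\Fal}(A_\Lambda)}{2n}=h_1(\Phi)+\frac14\log f-\sum_{p^a\|f}\frac{\log p}{2n}\mean_\iota\deg H_a.
\end{equation}
The triple $(T,W,L_p)$ determines $H_a$, and it depends only on $L$, $\Phi$ and the restriction of $\iota$ to the Galois closure of $E$. This proves the first assertion. The formula follows from Theorem \ref{theo:local}(1), \eqref{eq:Delta}, \eqref{eq:I} and Proposition \ref{prop:Euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
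An invertible $\OO_f$-ideal is locally principal, so \eqref{eq:global} applies with $L=\OO_F$. In particular $h_f(\Phi)$ is well defined.

If $e(p)<p$, then $\deg H_a=(1-p^{-a})\Delta$ by Proposition \ref{prop:conductor}(1) and Theorem \ref{theo:local}(1). Corollary \ref{cor:Delta} now gives (1).

For any $p$, we have $\deg H_a=\Delta-\Delta_a$ by Lemma \ref{lem:step}. So the formula in (2) holds with
$$
\epsilon_p(a)=\frac1{2n}\mean_\iota(\Delta_a-p^{-a}\Delta).
$$
This is a finite average of rational numbers. Theorem \ref{theo:local}(2) applies with $c=v_p(d_F)$, by Proposition \ref{prop:conductor}(1). It shows that $p^a\epsilon_p(a)$ is constant for $a\ge c$.

For (3), let $F$ be the subfield of degree $p$ of $\Q(\zeta_{p^2})$ if $p$ is odd, and let $F=\Q(\sqrt2)$ if $p=2$. Then $n=e(p)=p$. The valuation $v(\mathfrak d_F)$ is $2-2/p$ in the first case and $3/2$ in the second. Choose $k$ in which $p$ splits, and take $\Phi=\Phi_S$ with $|S|=1$.

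Fix $\iota$. The field $E$ has two primes above $p$. One of them, say $\mathfrak P$, is induced by exactly one member of $\Phi$, so $G'=A[\mathfrak P^\infty]$ has dimension one. Since $\OO_F\otimes\Z_p=\OO_{E,\mathfrak P}$, the projection $H_1\to G'[p]$ is an isomorphism on generic fibers. Hence
$$
\deg H_1\le\deg G'[p]=1.
$$
On the other hand, $\bar\Phi$ has $p-1$ members above one prime and one member above the other. So \eqref{eq:vandermonde} gives $\len I_\iota(\OO_F)=v(\mathfrak d_F)$. The decomposition group fixes $k$. Thus $n-|\Phi\cap g\Phi|$ is $0$ or $2$ according as $g$ fixes $S$ or not, and its mean on each $\Gamma_j(\iota)$ is $2(1-1/p)$. Proposition \ref{prop:Euler} gives $\len(W/Q)=2/p$. Therefore $\Delta=2$ for odd $p$, and $\Delta=5/2$ for $p=2$. In both cases
$$
(1-p^{-1})\Delta>1\ge\deg H_1.
$$
This holds for every $\iota$, so $\epsilon_p(1)>0$.
\end{proof}

\begin{remark}
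The conductor need not be a rational integer. Let $\mathfrak f$ be an ideal of $\OO_F$ prime to $\mathfrak d_F$, and let $\mathfrak p^a\|\mathfrak f$ with $\mathfrak p\mid p$. Theorem \ref{theo:local}(1) applies to $A[\mathfrak p^\infty]$ and $L=\OO_{F,\mathfrak p}$, for which $I=0$. The proofs of Proposition \ref{prop:Euler} and Theorem \ref{theo:lattice} then give, for the order $\OO_F+\mathfrak f\OO_E$,
$$
h_{\mathfrak f}(\Phi)=h_1(\Phi)+\frac{\log N\mathfrak f}{4n}-\sum_{\mathfrak p^a\|\mathfrak f}(1-p^{-a})\frac{\log p}{2n}\mean_\iota\sum_{\tau}\sum_{\sigma\in\Phi}D_\iota(b_{\tau\sigma}).
$$
Here $\tau$ runs over the members of $\bar\Phi$ for which $\iota\tau$ induces $\mathfrak p$ on $F$.
\end{remark}

\subsection{Highly divisible conductors}

\begin{proof}[Proof of Theorem \ref{theo:limit}]
Put $B=A_\Phi^0-\frac14$. Then $B$ is a linear combination of irreducible characters on which $\rho$ acts as $-1$. Also $B(1)=\frac14$ and $B(g^{-1})=B(g)$. Since $Z_p(1)=-\log p/(p-1)$, we have
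\begin{equation}\label{eq:split}
Z_p(A_\Phi^0)+\kappa_p=Z_p(B)+\frac{\log p}{4(p-1)}-\frac{v_p(d_{E/F})}{8n}\log p,
\end{equation}
and this is $O(\log p/p)$.

Apply Theorem \ref{theo:main}(2) to $f=m!$. The primes that occur are those with $p\le m$. Each has exponent $a\ge1$, and $a\to\infty$ with $m$ when $p$ is fixed. So the finitely many terms $\epsilon_p(a)\log p$ tend to $0$. Replacing every factor $1-p^{-a}$ by $1$ changes the sum by $o(1)$, by dominated convergence against $\sum_p\log p/p^2$.

We now sum \eqref{eq:split} over $p\le m$. The Chebotarev density theorem with its classical error term gives
$$
\sum_{p\le m}Z_p(B)=Z(1,B)+o(1),\qquad \sum_{p\le m}\frac{\log p}{p-1}=\log m-\gamma+o(1),
$$
where $\gamma$ is Euler's constant. Hence
\begin{equation}\label{eq:prelimit}
h_{m!}(\Phi)-\frac14\log(m-1)!=h_1(\Phi)-Z(1,B)+\frac\gamma4+\frac{\log d_{E/F}}{8n}+o(1).
\end{equation}
If $\rho$ acts as $-1$ on $\chi$, the functional equation of $L(s,\chi)$ gives
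$$
Z(0,\chi)+Z(1,\bar\chi)=\chi(1)\big(\gamma+\log(2\pi)\big).
$$
As $Z(0,1)=\log(2\pi)$, it follows that
$$
Z(1,B)=-Z(0,A_\Phi^0)+\frac\gamma4+\frac12\log(2\pi).
$$
Substituting this in \eqref{eq:prelimit} proves the theorem.
\end{proof}

\subsection{The unitary case}
Let $E=Fk$, and let $i,j$ denote embeddings of $F$. If $g$ is trivial on $k$, then $|\Phi_S\cap g\Phi_S|=n-|S\triangle gS|$. Otherwise $|\Phi_S\cap g\Phi_S|=|S\triangle gS|$. Hence
\begin{equation}\label{eq:cut}
A_{\Phi_S}^0=\frac14(1+\chi_k)-\sum_{i\in S,\ j\notin S}w_{ij},\qquad w_{ij}=\frac1{2n}\,\chi_k\cdot(b_{ij}+b_{ji})^0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:unitary}]
For an ordered pair $i\ne j$, the proportion of the sets $S$ of order $r$ with $i\in S$ and $j\notin S$ is $\frac{r(n-r)}{n(n-1)}$. The character induced by $\chi_{E/F}$ is $\chi_k$ times the number of fixed embeddings of $F$, so $\sum_{i\ne j}w_{ij}=\chi_k-\frac1n\chi_{E/F}$. As in \cite{YY}, the average of $A_{\Phi_S}^0$ over $|S|=r$ is therefore
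$$
\frac14(1+\chi_k)-\frac{r(n-r)}{n(n-1)}\Big(\chi_k-\frac1n\chi_{E/F}\Big).
$$
By \eqref{eq:defect}, Theorem \ref{theo:main}(1) can be written as
\begin{equation}\label{eq:withdefect}
h_f(\Phi)=c_f-Z^{(f)}(A_\Phi^0)+\delta(\Phi).
\end{equation}
Averaging this over $S$ and using \eqref{eq:YY} gives the formula.

For the last assertion it suffices to see that $A^0_{\Phi_S}$ is the same for all $S$ of order $r$, since the right side of \eqref{eq:withdefect} depends only on that function. If $r\in\{0,1,n-1,n\}$, these sets $S$ are Galois conjugate. In the doubly transitive case, all the $w_{ij}$ with $i\ne j$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:equiv}]
By \eqref{eq:withdefect}, statements (1) and (2) both say that $\delta(\Phi_S)=0$ for all $S$, and (3) says this for $|S|=r$. By Theorem \ref{theo:limit}, statement (4) says that $\delta(\Phi_S)$ takes the same value for all $S$ of order $r$. This is equivalent to (3) by \eqref{eq:YY}. It remains to prove that (3) implies (1).

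By \eqref{eq:cut}, linearity, and $\delta(\Phi_\emptyset)=0$, there are numbers $x_{ij}=x_{ji}$, $i\ne j$, with
$$
\delta(\Phi_S)=\sum_{i\in S,\ j\notin S}x_{ij}.
$$
The case $|S|=1$ of \eqref{eq:YY} gives $\sum_{j\ne i}x_{ij}=0$ for each $i$. Hence
$$
\delta(\Phi_S)=-2\sum_{\{i,j\}\subset S}x_{ij}.
$$
Assume (3), and let $i,i',j,j'$ be distinct. Since $0\le r-2\le n-4$, there is a set $U$ of $r-2$ further embeddings. Take the alternating sum of $\delta(\Phi_S)$ over the four sets obtained by adding to $U$ one of $i,i'$ and one of $j,j'$. This gives
$$
x_{ij}-x_{i'j}=x_{ij'}-x_{i'j'}.
$$
So $x_{ij}-x_{i'j}$ is independent of $j\notin\{i,i'\}$. Its sum over these $j$ is $-x_{ii'}+x_{i'i}=0$, so it vanishes. Thus all the $x_{ij}$ are equal, and they are zero because their row sums are zero. This proves (1).
\end{proof}

\subsection{The dihedral case}
Suppose that the Galois closure of $F$ has dihedral Galois group of order $2n$. Number the embeddings of $F$ by $\Z/n$, so that the rotations act by translation. Let $\nu_j$, $1\le j<n/2$, be the totally odd characters of the real quadratic subfield that appear in \cite[Theorem 1.2]{YY}. By that theorem, the conditions of Theorem \ref{theo:equiv} are also equivalent to the Colmez conjecture for all the $\nu_j$.

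Let $n$ be odd, and put $\widehat S(j)=\sum_{t\in S}e^{2\pi\sqrt{-1}\,jt/n}$. The class function computed in \cite[Section 4.1]{YY} can be written as
$$
A_{\Phi_S}^0=\frac14+\frac{(n-2r)^2}{4n^2}\chi_k+\frac1{n^2}\sum_{1\le j<n/2}|\widehat S(j)|^2\,\nu_j.
$$
Theorem \ref{theo:main} therefore gives the following, with no conjecture assumed.

\begin{corollary}
Let $n$ be odd, let $f$ be admissible, and let $|S|=|S'|$. Then
\begin{align*}
h_f(\Phi_S)-h_f(\Phi_{S'})&=h_1(\Phi_S)-h_1(\Phi_{S'})\\
&\quad-\sum_{1\le j<n/2}\frac{|\widehat S(j)|^2-|\widehat{S'}(j)|^2}{n^2}\sum_{p^a\|f}(1-p^{-a})Z_p(\nu_j).
\end{align*}
\end{corollary}

The case $n=5$ is the only one of degree $10$ not settled in \cite{YY}. Take $S=\{0,1\}$ and $S'=\{0,2\}$, and put $t_f=h_f(\Phi_S)-h_f(\Phi_{S'})$. Then $A^0_{\Phi_S}-A^0_{\Phi_{S'}}=\frac{\sqrt5}{25}(\nu_1-\nu_2)$, so Theorem \ref{theo:limit} gives
$$
\frac{\sqrt5}{25}\big(Z(0,\nu_1)-Z(0,\nu_2)\big)=\lim_{m\to\infty}t_{m!}-t_1.
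$$
This expresses the difference of the two logarithmic derivatives through Faltings heights unconditionally. The Colmez conjecture for $E$ is the statement that $t_{m!}\to0$.

\begin{thebibliography}{AGHMP}

\bibitem[AGHMP]{AGHMP} F. Andreatta, E. Goren, B. Howard and K. Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. (2) 187 (2018), 391--531.

\bibitem[ALB]{ALB} J. Ansch\"utz and A.-C. Le Bras, \emph{Prismatic Dieudonn\'e theory}, Forum Math. Pi 11 (2023), e2.

\bibitem[Col]{Colmez} P. Colmez, \emph{P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Ann. of Math. (2) 138 (1993), 625--683.

\bibitem[Fal]{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[Far1]{Fargues10} L. Fargues, \emph{La filtration de Harder--Narasimhan des sch\'emas en groupes finis et plats}, J. Reine Angew. Math. 645 (2010), 1--39.

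\bibitem[Far2]{Fargues11} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011), 905--961.

\bibitem[FF]{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[GK]{GK} E. Goren and P. Kassaei, \emph{Canonical subgroups over Hilbert modular varieties}, J. Reine Angew. Math. 670 (2012), 1--63.

\bibitem[Kan]{Kaneko} M. Kaneko, \emph{A generalization of the Chowla--Selberg formula and the zeta functions of quadratic orders}, Proc. Japan Acad. Ser. A 66 (1990), 201--203.

\bibitem[Moc]{Mocz} L. Mocz, \emph{A new Northcott property for Faltings height}, arXiv:1709.06098.

\bibitem[NT]{NT} Y. Nakkajima and Y. Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. Reine Angew. Math. 419 (1991), 119--124.

\bibitem[Obu]{Obus} A. Obus, \emph{On Colmez's product formula for periods of CM-abelian varieties}, Math. Ann. 356 (2013), 401--418.

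\bibitem[Par]{Parenti} S. Parenti, \emph{Signature $(n-2,2)$ CM types and the unitary Colmez conjecture}, arXiv:1803.02535.

\bibitem[Sch]{Scholze} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) 182 (2015), 945--1066.

\bibitem[SW1]{SW13} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013), 145--237.

\bibitem[SW2]{SW20} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, Princeton University Press, 2020.

\bibitem[YY]{YY} T. Yang and H. Yin, \emph{CM fields of Dihedral type and the Colmez conjecture}, arXiv:1711.02988.

\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{On the averaged Colmez conjecture}, Ann. of Math. (2) 187 (2018), 533--638.

\bibitem[Zha]{Zhao} R. Zhao, \emph{Towards the Colmez conjecture}, arXiv:2505.06541.

\end{thebibliography}

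\end{document}
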